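\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title[Multiple disjointness beyond $PI$-flows]{Multiple disjointness beyond $PI$-flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary phase group, it is proved that a product of minimal flows is minimal if and only if its non-$PI$ members have a minimal product, the maximal equicontinuous factors have a minimal product, and the almost periodic points are dense. This extends a theorem of Rautio. Under the last two conditions, pairwise disjointness therefore implies multiple disjointness when at most two members fail to be $PI$. The number two is shown to be optimal even for $\Z$: there are three pairwise disjoint, weakly mixing, minimal subshifts whose product is not minimal. More generally, every simplicial complex on a countable set is the family of multiply disjoint finite subcollections of some collection of weakly mixing minimal systems.
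\end{abstract}

\maketitle

\section{Introduction}

Two minimal flows are disjoint in the sense of Furstenberg (\cite{furstenberg67}) when their product is minimal, and a collection of minimal flows is multiply disjoint when the product of all its members is minimal. The circle rotations by $\alpha$, $\beta$ and $\alpha+\beta$, with $1,\alpha,\beta$ rationally independent, are pairwise disjoint but not multiply disjoint. For flows with enough structure, all obstructions are of this equicontinuous kind. Ellis, Glasner and Shapiro (\cite{egs76}) gave algebraic conditions under which two flows are disjoint as soon as their maximal equicontinuous factors are. Rautio (\cite[Theorem 3.6]{rautio}) deduced the same for collections of $PI$-flows that are $K(u)$-ambits for a common minimal idempotent $u$. Outside the $PI$ class, multiple disjointness has been studied for graphic flows by Auslander and Markley (\cite{am85}), and large multiply disjoint collections have been built by Glasner, Tsankov, Weiss and Zucker (\cite{gtwz21}). Minimal flows disjoint from prescribed ones are constructed by Bernshteyn and Frisch (\cite{bf25}) and by Li and Yang (\cite{ly26}).

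We first turn Rautio's theorem into a necessary and sufficient condition valid for all collections and all phase groups (Theorem~\ref{thm:pi}). The $K(u)$ hypothesis is replaced by the density of almost periodic points in the product, and the $PI$ members then matter only through their maximal equicontinuous factors. This part uses classical tools. For abelian groups it can also be read off from \cite{egs76}, and density conditions of this type are used in van der Woude's study of disjointness (\cite{woude}). It follows that two members of the collection may be arbitrary, provided that they are disjoint (Corollary~\ref{cor:two}).

One would like to dispense with the $PI$ hypothesis altogether. Is a pairwise disjoint collection of minimal $\Z$-flows multiply disjoint whenever its maximal equicontinuous factors are? For weakly mixing systems the latter condition is empty, and the question is a topological relative of the problem of pairwise independent joinings raised by del Junco and Rudolph (\cite{djr87}). We have found no answer to it in the literature. Our main theorem gives a negative one. For every $N\geq2$ there are $N$ weakly mixing minimal subshifts, any $N-1$ of which are multiply disjoint while the whole collection is not (Theorem~\ref{thm:main}). Thus Corollary~\ref{cor:two} fails with three arbitrary members. In fact, multiple disjointness of weakly mixing minimal systems is subject to no restriction except that it passes to subcollections (Theorem~\ref{thm:complex}).

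Theorem~\ref{thm:pi} is proved in section~\ref{sec:pi}. The construction of the subshifts is independent of it and occupies sections~\ref{sec:frames} and~\ref{sec:step}. The last section draws the conclusions.

\section{Preliminaries}

Flows have compact Hausdorff phase spaces and a common topological phase group $T$. A \emph{system} is a $\Z$-flow. A point is \emph{almost periodic} if its orbit closure is minimal. The maximal equicontinuous factor of $X$ is $X^{eq}$. We use the formula
\begin{equation}\label{eq:prod}
\Bigl(\prod_i X_i\Bigr)^{eq}=\prod_i X_i^{eq}
\end{equation}
from \cite[Theorem 3.4]{rautio}, and the fact that a minimal system is weakly mixing if and only if its maximal equicontinuous factor is trivial (\cite{petersen70}).

Let $\mathcal M$ be a minimal left ideal in the greatest ambit of $T$, let $u\in\mathcal M$ be an idempotent, and put $G=u\mathcal M$. The \emph{structure group} of a minimal flow with a base point $x_0=ux_0$ is $\{g\in G: gx_0=x_0\}$. The following facts can be found in \cite{egs75,glasner76,devries}.

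For $p\in\mathcal M$ and $\emptyset\neq S\subseteq\mathcal M$, let $p\circ S$ be the image of $\overline S$ under $p$ in the flow of closed subsets of $\mathcal M$. It contains $pS$, it depends continuously on $p$, and $p\circ(q\circ S)=pq\circ S$. The $\tau$-topology on $G$ has the closure operator $S\mapsto G\cap(u\circ S)$. It is compact and $T_1$, translations and inversion are homeomorphisms, and structure groups and products of two closed sets are closed. For a closed subgroup $F$, let $F'$ be the intersection of the closures of all neighbourhoods of $u$ in $F$. Then $F'$ is a closed normal subgroup of $F$, and $F/F'$ is a compact Hausdorff topological group.

A minimal flow is $PI$ if it has a minimal proximal extension that is built from the trivial flow by proximal extensions, equicontinuous extensions and inverse limits. Its structure group $A$ is then the last term of a decreasing transfinite sequence of closed subgroups $A_\alpha$, with $A_0=G$, $A_\alpha'\subseteq A_{\alpha+1}$, and intersections at limit ordinals.

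An \emph{interval} is a set of consecutive integers, and its length is its cardinality. The \emph{words} of a subshift are the finite blocks occurring in its points.

\section{$PI$-flows and disjointness}\label{sec:pi}

Two lemmas are needed. The first one is a familiar step in the algebraic theory of minimal flows.

\begin{lem}\label{lem:derived}
If $F$ and $B$ are $\tau$-closed subgroups of $G$ with $FB=G$, then $G'\subseteq F'B$.
\end{lem}

\begin{proof}
The map $F\to G/B$ is a closed continuous surjection, hence a quotient map. So the projection of $F$ onto the Hausdorff space $F/F'(F\cap B)$ factors continuously through $G/B$. The resulting map on $G$ is constant on $G'$, as is every continuous map into a Hausdorff space. Its fibre through $u$ is $F'B$.
\end{proof}

\begin{lem}\label{lem:bronstein}
Let $X$ and $Y$ be minimal flows with base points $x_0,y_0$ and structure groups $A,B$. If $X^{eq}\times Y^{eq}$ is minimal and the almost periodic points are dense in $X\times Y$, then $AG'B=G$.
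\end{lem}

\begin{proof}
Otherwise the double coset space of the compact group $G/G'$ yields a non-constant $\tau$-continuous $\phi\colon G\to\R$ with $\phi(agb)=\phi(g)$ for $a\in A$, $b\in B$. Put $\Phi(x,y)=\phi(g^{-1}h)$, where $g,h\in G$ satisfy $ux=gx_0$ and $uy=hy_0$. The almost periodic points are the points $(px_0,pgy_0)$ with $p\in\mathcal M$ and $g\in G$, and $\Phi(px_0,pgy_0)=\phi(g)$.

Suppose that $(p_ix_0,p_ig_iy_0)\to(x,y)$. Pass to any subnet with $p_i\to p$ and $p_ig_i\to q$, and put $g=(up)^{-1}q\in G$, so $\Phi(x,y)=\phi(g)$. For each tail $S$ of $(g_i)$ we have $q\in p\circ S$, and thus $g\in u\circ S$. Hence $g$ is a $\tau$-cluster point of $(g_i)$. It follows that $\phi(g_i)\to\Phi(x,y)$ along the original net. As the almost periodic points are dense, $\Phi$ is continuous and invariant.

The map $y\mapsto\Phi(\cdot,y)$ is a homomorphism onto a compact subset of $C(X)$, on which $T$ acts by isometries. It therefore factors through $Y^{eq}$. By symmetry, $\Phi$ factors through $X^{eq}\times Y^{eq}$, so it is constant. This is a contradiction.
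\end{proof}

\begin{thm}\label{thm:pi}
Let $\{X_i\}_{i\in I}$ be a collection of minimal $T$-flows, and let $J\subseteq I$ be such that $X_i$ is $PI$ for all $i\notin J$. The collection is multiply disjoint if and only if the following conditions hold:
\begin{itemize}
\item[(a)] $\prod_{j\in J}X_j$ is minimal;
\item[(b)] $\prod_{i\in I}X_i^{eq}$ is minimal;
\item[(c)] the almost periodic points are dense in $\prod_{i\in I}X_i$.
\end{itemize}
\end{thm}

\begin{proof}
Necessity is clear. The conditions pass to subcollections, so we may take $I$ finite and adjoin the $PI$ members one at a time. By \eqref{eq:prod}, it suffices to show that $X\times Y$ is minimal when $X$ and $Y$ are as in Lemma~\ref{lem:bronstein} and $X$ is $PI$.

Let $(A_\alpha)$ be the sequence of subgroups leading to $A$. If $A_\alpha B=G$, the two lemmas give
\[G=AG'B\subseteq A_{\alpha+1}A_\alpha'B=A_{\alpha+1}B.\]
The equality $A_\alpha B=G$ passes to limit ordinals by compactness of the sets $A_\alpha\cap gB$. Thus $AB=G$, which means that $X\times Y$ has only one minimal subset. By (c), that subset is $X\times Y$.
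\end{proof}

\begin{cor}\label{cor:two}
A collection of minimal flows with at most two non-$PI$ members is multiply disjoint if and only if it is pairwise disjoint and satisfies \textup{(b)} and \textup{(c)}.
\end{cor}

In a $K(u)$-ambit, $u$ fixes the whole orbit of the base point. A product of such flows has a dense set of points fixed by $u$, so (c) holds, and the case $J=\emptyset$ contains Rautio's theorem. For the same reason (c) is automatic when $T$ is abelian. It cannot be omitted in general, as two copies of a non-trivial minimal proximal flow show.

\section{Frames and markings}\label{sec:frames}

Fix $N\geq2$, and call the numbers $1,\dots,N$ \emph{sorts}. We are going to construct a binary subshift of each sort, and a point of their product whose $N$ coordinates are never all equal to $1$ at the same time. As usual, minimality of the smaller products will be forced in stages, by requiring certain windows to occur with bounded gaps. The difficulty is that a sequence can show a prescribed word only where its partners supply the necessary zeros, and the partners have requirements of their own. We therefore carry through the induction the solvability of whole networks of constraints.

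A \emph{frame} consists of \emph{vertices}, each having a sort, and \emph{edges}. An edge $e$ consists of one vertex of each sort, together with an integer \emph{offset} $o(e,\nu)$ for each $\nu\in e$. Frames are finite unless stated otherwise. A \emph{site} is a pair $z=(\nu,t)$ with $\nu$ a vertex and $t\in\Z$, and we write $z+\delta=(\nu,t+\delta)$. The \emph{constraints} of $e$ are the sets $\{(\nu,t+o(e,\nu)):\nu\in e\}$, $t\in\Z$. A site $z$ on a vertex of $e$ lies in exactly one constraint of $e$, whose other elements are the \emph{$e$-neighbours} of $z$.

In linear combinations, an edge stands for the sum of its vertices in the rational vector space spanned by the vertices; offsets are ignored. A frame is \emph{independent} if its edges are linearly independent. A set $Q$ of edges is \emph{$C$-degenerate}, for a set $C$ of vertices, if for every $C'\supseteq C$ the edges of $Q$ not contained in $C'$, if there are any, admit a non-trivial linear combination supported in $C'$.

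The first lemma distributes the responsibility for short linear relations among the vertices, with a bound that does not depend on the frame. It is in the spirit of the closure arguments in Hrushovski's construction (\cite{hrushovski93}). Put $K(n)=Nn(Nn+1)^n$.

\begin{lem}\label{lem:supervision}
Let $V_0$ be a set of fewer than $N$ vertices of distinct sorts in an independent frame, and let $n\geq1$. One can assign to each vertex $\nu$ a set $a(\nu)$ of at most $K(n)$ edges containing $\nu$, with $a(\nu)=\emptyset$ for $\nu\in V_0$, so that the following holds:
\begin{itemize}
\item[$(*_n)$] if $Q$ is $C$-degenerate and $1\leq|Q|\leq n$, then for some $\nu\in C$ all edges of $Q$ containing $\nu$ belong to $a(\nu)$.
\end{itemize}
\end{lem}

\begin{proof}
In a combination of edges, the sum of the coefficients of the vertices of a given sort is the same for all sorts. So a combination supported in $V_0$ is zero, and hence trivial. Consequently, the combinations supported in a set $S\supseteq V_0$ form a space of dimension at most $|S\setminus V_0|$.

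Let $q(S)$ be the set of edges that have a non-zero coefficient in some combination of at most $n$ edges supported in $S$. Choosing a basis among such combinations, we get $|q(S)|\leq n|S\setminus V_0|$. Put $S_0=S$, obtain $S_{i+1}$ by adding the vertices of the edges in $q(S_i)$ to $S_i$, and put $q^*(S)=q(S_n)$. Then
\[|q^*(S)|\leq n(Nn+1)^n|S\setminus V_0|.\]
Suppose that $Q$ is $C$-degenerate, $|Q|\leq n$ and $C\subseteq S$. Unless $S_i$ contains all edges of $Q$, the set $S_{i+1}$ contains more of them than $S_i$. Thus $S_n$ contains them all, and $Q\subseteq q^*(S)$.

Start with the set $S$ of all vertices. As long as $S\neq V_0$, some $\nu\in S\setminus V_0$ lies in at most $K(n)$ edges of $q^*(S)$. Let $a(\nu)$ consist of these edges, and remove $\nu$ from $S$. In $(*_n)$ we cannot have $C\subseteq V_0$, since $q^*(V_0)=\emptyset$. The first vertex of $C$ to be removed has the required property.
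\end{proof}

The construction proceeds by \emph{levels} $k\geq0$, each consisting of the following data.
\begin{itemize}
\item[(1)] An integer $n_k\geq1$. We put $K_k=K(n_0)+\dots+K(n_k)$.
\item[(2)] A finite alphabet $\Sigma_k$ and, for each sort $s$, a subshift $\cL_k^s$ of $(\Sigma_0\times\dots\times\Sigma_k)^{\Z}$, whose points are called \emph{$k$-legal}. For $k\geq1$, deleting the last component maps $\cL_k^s$ into $\cL_{k-1}^s$.
\item[(3)] A finite set of \emph{scales} $(d,\lambda,L,M)$ with $L\geq2\lambda$ and
\begin{equation}\label{eq:small}
\sum_{\text{scales of level }k}10NK_k\lambda/M\leq2^{-k-1}.
\end{equation}
Each scale has a set of words of length $\lambda$ over $\Sigma_k$, called its \emph{windows}. In the last component of a $k$-legal sequence, every interval of length $L$ contains such a window.
\item[(4)] An integer $\rho_k$, non-decreasing in $k$, which is at least as large as every $L$ of level $k$.
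\end{itemize}
At level $0$ we take $n_0=\rho_0=1$ and $\Sigma_0=\{0,1\}$, all sequences are legal, and there are no scales. Components in $\Sigma_0$ are called \emph{bits}. Let $X_k^s$ be the subshift formed by the bit sequences of $\cL_k^s$.

A \emph{$k$-supervision} of a frame assigns to each vertex sets $a_0(\nu)\subseteq\dots\subseteq a_k(\nu)$ of edges containing $\nu$, such that $|a_j(\nu)|\leq K_j$ and $a_j$ satisfies $(*_{n_j})$. Taking unions in Lemma~\ref{lem:supervision}, we see that an independent frame has a $k$-supervision that is empty on $V_0$. For a site $z$ on $\nu$ we write $a_j(z)=a_j(\nu)$. A \emph{$k$-solution} assigns to each vertex a $k$-legal sequence of its sort, so that every constraint contains a site with bit $0$.

A \emph{$k$-mark} of \emph{order} $j$, where $-1\leq j\leq k$, is an element of $\Sigma_0\times\dots\times\Sigma_j$. The empty tuple and $(0)$ are \emph{weak} marks, and all others are \emph{strong}. A \emph{$k$-marking} assigns $k$-marks to some of the sites. A sequence \emph{agrees} with the marks if each mark is an initial segment of the letter at its site. Marks \emph{form a window} of a scale of level $j$ if they have order at least $j$ and their $\Sigma_j$-components spell such a window. A $k$-marking of a $k$-supervised frame is \emph{valid} if the following conditions hold.
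\begin{itemize}
\item[(M1)] If $z$ has a strong mark of order $j$ and $e\in a_j(z)$, then all sites in the constraint of $e$ through $z$ are marked, and one of these marks begins with $0$.
\item[(M2)] On each vertex, the marks in any interval of length $\rho_k$ agree with some $k$-legal sequence of the sort of that vertex.
\item[(M3)] For each scale of level at most $k$, an interval of length $L$ on a vertex that has more than $M$ marked sites contains marks forming a window of this scale.
\end{itemize}
The inductive hypothesis is this:
\begin{itemize}
\item[$(E_k)$] For every valid $k$-marking of a $k$-supervised frame, there is a $k$-solution that agrees with it.
\end{itemize}
To check $(E_0)$, put $0$ wherever no bit is prescribed. By $(*_1)$, each edge belongs to $a_0(\nu)$ for some $\nu$. If the site on $\nu$ of one of its constraints has bit $1$, then (M1) provides a $0$ in that constraint.

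The next lemma shows that a finite part of a solution can be secured by a controlled number of marks, placed in a suitable order.

\begin{lem}\label{lem:schedule}
Suppose that the levels up to $k$ are defined. Consider a frame with a $k$-solution and with sets $a_0(\nu)\subseteq\dots\subseteq a_k(\nu)$ of edges containing $\nu$, where $|a_j(\nu)|\leq K_j$. Let $B$ be a finite set of sites. There is an increasing sequence $\emptyset=\mu_0,\dots,\mu_h$ of finite $k$-markings, all agreeing with the solution, such that:
\begin{itemize}
\item[(i)] $\mu_h$ prescribes the bits on $B$;
\item[(ii)] if $\mu_i$ has a strong mark of order $j$ at $z$ and $e\in a_j(z)$, then $\mu_{i-1}$ marks all $e$-neighbours of $z$, and one of these marks or $\mu_i(z)$ begins with $0$;
\item[(iii)] for each scale of level at most $k$, an interval of length $L$ with more than $M$ marks of $\mu_i$ contains a window formed by marks of $\mu_{i-1}$;
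\item[(iv)] every vertex with a strong mark is reached from a vertex of $B$ in at most $NK_0|B|$ steps, where a step leads from $\nu$ to a vertex of an edge in $a_k(\nu)$.
\end{itemize}
\end{lem}

\begin{proof}
Fix a vertex and a scale, and put $g=L-\lambda+1>L/2$. Any $g$ consecutive times include the starting time of a window of the solution. Divide $\Z$ into intervals of length $g$, and \emph{select} the first and the last window starting in each of them. Every interval of length $L$ still contains a selected window. The \emph{zone} of a selected window is the set of sites on its vertex at distance less than $L$ from its starting time. A site lies in at most $10$ zones of each scale.

The \emph{batch} of a selected window $w$ of level $j$ consists of its sites $z$ and their $e$-neighbours for $e\in a_j(z)$. It has at most $s(w)=NK_j\lambda$ sites. Define the batch of $B$ in the same way with $j=0$; it has at most $b=NK_0|B|$ sites. By \eqref{eq:small}, every finite set $Z$ of sites satisfies
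\begin{equation}\label{eq:load}
\sum_w s(w)\,\frac{|Z\cap\operatorname{zone}(w)|}{M(w)}\leq\frac{|Z|}2,
\end{equation}
where the sum is over all selected windows.

Begin with the batch of $B$. As long as the zone of an unused selected window $w$ contains more than $M(w)$ sites of the batches used so far, use the batch of $w$ as well. By \eqref{eq:load}, the set $\cW$ of used windows always satisfies $\sum_{\cW}s(w)\leq(b+\sum_{\cW}s(w))/2$. Hence the process stops with $|\cW|\leq b$. Each used window lies on a vertex met by a batch used before it, which will give (iv).

If $\emptyset\neq\cW'\subseteq\cW$, then \eqref{eq:load} shows that some $w\in\cW'$ has at most $M(w)$ sites of the batches of $\cW'$ in its zone. Putting such a window last and repeating, we order $\cW$ so that the zone of each $w$ contains at most $M(w)$ sites of the batches up to and including that of $w$. Put the batch of $B$ at the very end.

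Process the batches in this order, with two stages for each. First give each of the $e$-neighbours the mark $(0)$ if its bit is $0$, and the empty mark otherwise. Then mark the window, or $B$, to order $j$ according to the solution. A site marked more than once keeps its longest mark. Now (i) and (ii) are clear. An interval as in (iii) contains a selected window $w$ and lies in its zone. So $w\in\cW$, and by the choice of the order, both stages of $w$ precede stage $i$.
\end{proof}

\section{The inductive step}\label{sec:step}

Let $k\geq1$, suppose that the lower levels are defined and that $(E_{k-1})$ holds, and let $m\geq1$ be arbitrary. In this section we define level $k$ so that $(E_k)$ holds and so that any $N-1$ legal sequences of distinct sorts show all tuples of words of length $m$ from level $k-1$. The new component of a sequence will record a bounded part of the network around it. A fixed random function of these records will tell the sequence what to write. Put
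\[b=N^2K_0m,\qquad n_k=(NK_{k-1})^{b+1},\qquad K=K_k,\qquad\rho=\rho_{k-1}.\]
The definitions below also depend on an integer $R\geq1$, which will be fixed in Lemma~\ref{lem:key}.

A \emph{name} consists of a sort, a \emph{colour} in $\N$ and a \emph{position} in $\Z$. A \emph{record} of depth $0$ is a name. A record of depth $d+1$ is a name with a list of at most $K$ \emph{entries}. An entry consists of a level $j\leq k$ and, for each of the other $N-1$ sorts, a record of that sort and of depth $d$, flagged as either \emph{free} or \emph{copied}. Thus a record is a rooted tree, and its \emph{subrecords} are the records at its nodes, including the root. We write $\theta|d$ for the truncation of $\theta$ to depth $d$, and $\theta+\delta$ for the result of adding $\delta$ to all positions in $\theta$.

Consider a $k$-supervised frame in which each set $a_k(\nu)$ is ordered. A \emph{move} leads from a site $z$ to $z\pm1$ or to an $e$-neighbour of $z$ with $e\in a_k(z)$. A \emph{chart} consists of such a frame and two disjoint sets of sites: the \emph{free} sites, which carry names, and the \emph{copied} sites, which carry records. The sorts must match those of the vertices, and we require the following.
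\begin{itemize}
\item[(C1)] If $z$ is copied and $e\in a_k(z)$, then no $e$-neighbour of $z$ is free.
\item[(C2)] Let $z'$ be reached from a free site $z$ in at most $R$ moves. If $z'$ is free and has the same name as $z$, then $z'=z$. If $z'$ is copied, then the colour of $z$ does not occur in its record.
\end{itemize}
The records \emph{at} a copied site are the truncations of the one it carries. The record of depth $0$ at a free site $z$ is its name. The record of depth $d+1$ at $z$ exists if, for all $e\in a_k(z)$, all $e$-neighbours have records of depth $d$. It has one entry for each such $e$, listing the least $j$ with $e\in a_j(z)$ and these records, flagged according to their sites.

A record $\theta$ is \emph{charted} if some chart has a site $z$ such that, whenever $|\delta|\leq R$, the site $z+\delta$ is free and $\theta+\delta$ is a record at it. A record is \emph{regular} if all its subrecords are charted. Truncations and subrecords of regular records are regular.

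Coincidences between unrelated records could create dependent networks. We show that they do not, and it is convenient to do this in the limit $R\to\infty$. Fix a free ultrafilter on the values of $R$, and suppose that for each $R$ we are given $N-1$ regular records of depth $R$, of distinct sorts not depending on $R$. Taking ultraproducts of their truncations to each fixed depth, we get records $\theta_s$ of infinite depth. The lists are still of length at most $K$, while colours and positions lie in the ultrapowers ${}^*\N$ and ${}^*\Z$. Let $\Omega$ be the set of all $\theta+\delta$, where $\theta$ is a subrecord of some $\theta_s$ and $\delta\in\Z$. Equal records are the same element of $\Omega$.

The group $\Z$ acts freely on $\Omega$, and we regard $\Omega$ as the set of sites of a possibly infinite frame. Its vertices are the orbits. Each entry of $\theta\in\Omega$ gives a constraint, consisting of $\theta$ and the records in the entry, and the edges are the orbits of constraints. Let $a_j(\theta)$ be the set of edges given by the entries of $\theta$ of level at most $j$. It has at most $K_j$ elements.

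\begin{lem}\label{lem:independent}
Any set of at most $n_k$ edges of $\Omega$ is linearly independent.
\end{lem}

\begin{proof}
Suppose that there is a relation among at most $n_k$ edges, with all coefficients non-zero. For each of these edges choose a vertex whose entries give rise to it. Direct an arrow from each vertex $\nu$ to all vertices of the edges in $a_k(\nu)$. Take a strongly connected component $\cK$ that contains a chosen vertex and cannot be reached from any chosen vertex outside $\cK$. The edges whose chosen vertices are outside $\cK$ do not meet $\cK$. So the remaining edges form a non-trivial combination $c$ whose coefficient at every vertex of $\cK$ is zero. We also write $\cK$ for the set of sites on these vertices.

If $\theta\in\cK$ and a record $\theta'\in\cK$ appears in an entry of $\theta$, then it is flagged as free. Indeed, a path leads from $\theta'$ back to a shift of $\theta$, so the colour of $\theta$ occurs in $\theta'$. For a copied $\theta'$ this would contradict (C2), because $\theta$ is a shift of a limit of charted records.

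Choose a subrecord $\theta_*\in\cK$ of some $\theta_s$, and take the ultraproduct of charts witnessing that its coordinates are charted. In this ultraproduct, times and offsets lie in ${}^*\Z$, and (C2) holds for any finite number of moves. There is a site $z_*$ such that $z_*+\delta$ is free and has the record $\theta_*+\delta$ for every $\delta\in\Z$. Let $Z$ be the set of sites obtained from the sites $z_*+\delta$ by following finite paths of entries that stay in $\cK$. They are all free, and taking records maps $Z$ onto $\cK$.

This map is injective. From any $z\in Z$ we can move within $Z$ to a site with the record $\theta_*$. That site is reachable from $z_*$ and has the same name, so it is $z_*$. Hence any two sites of $Z$ are reachable from each other, and by (C2) they coincide if their names do.

Each edge of $c$ comes from an entry at a site of $Z$, so it lifts to a $\Z$-orbit of constraints in the chart. Choose one lift for each edge. The lifts are distinct, since taking records recovers the edges. A site in a lifted constraint belongs to $Z$ exactly when its record belongs to $\cK$. Form the corresponding combination of the lifts, each standing for the sum of its $N$ orbits of sites. By the bijection just established, the coefficient of every orbit in $Z$ is zero.

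The group $\mathbb A={}^*\Z/\Z$ is torsion-free and abelian, so $\Q[\mathbb A]$ is an integral domain. The orbits of sites on a vertex, and the orbits of constraints of an edge, are indexed by $\mathbb A$. The lifted combination is therefore a family of non-zero elements $c_e\in\Q[\mathbb A]$, indexed by a set $Q$ of at most $n_k$ edges of the chart. Its coefficients over a vertex $\nu$ are those of
\[\gamma_\nu=\sum_{e\in Q,\ \nu\in e}c_e\,[o(e,\nu)].\]
Let $C=\{\nu:\gamma_\nu\neq0\}$. Take $C'\supseteq C$, and suppose that the set $Q'$ of edges of $Q$ not contained in $C'$ is non-empty. Consider the matrix with rows $e\in Q'$, columns $\nu\notin C'$, and entries $[o(e,\nu)]$ for $\nu\in e$ and $0$ otherwise. Its rows are dependent over $\Q[\mathbb A]$, so all its minors of order $|Q'|$ vanish. The ring homomorphism $\Q[\mathbb A]\to\Q$ sending every group element to $1$ shows that the same holds for the incidence matrix. Thus $Q$ is $C$-degenerate.

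Property $(*_{n_k})$ concerns configurations of bounded size, so it holds in the ultraproduct. It yields $\nu\in C$ such that all edges of $Q$ containing $\nu$ are in $a_k(\nu)$. Since $\gamma_\nu\neq0$, some lifted constraint, of an edge $e$, has a site $z'\notin Z$ on $\nu$. This constraint also has a site $z\in Z$, whose entry shows that $z'$ is free or copied. As $e\in a_k(z')$ and $z$ is free, (C1) excludes the second case. But if $z'$ is free, then its record has an entry containing the record of $z$. So the record of $z'$ lies in $\cK$, and $z'\in Z$. This is a contradiction.
\end{proof}

Next, we explain how records issue instructions. A \emph{program} is a sequence $(p_0,\dots,p_R)$ in which $p_0$ is void and each term is void or a $(k-1)$-mark, every mark being an initial segment of all later terms. A \emph{seed} is a function $F$ assigning to each record of depth at most $R$ a number in $\{0,\dots,R\}$ and a program. Given a seed and a record $\theta$, let $r$ be the number in $F(\theta|0)$. If $\theta$ has depth at least $r$, then \emph{the program of $\theta$} is the one in $F(\theta|r)$. Otherwise $\theta$ has no program.

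Let $H$ be a two-sided sequence whose terms are blanks or records of one sort and of depth at most $R$. A place in the list of entries and one of the other sorts determine a \emph{derived sequence}. Its term at $t$ is the record of that sort in that entry of $H(t)$, or a blank if there is none. We say that $H$ is \emph{$0$-ready} at $t$ if $H(t)$ has a program, which we denote by $(p_i(t))_i$. For $1\leq i\leq R$, it is \emph{$i$-ready} at $t$ if the following conditions hold.
\begin{itemize}
\item[(R1)] $H$ is $(i-1)$-ready at all $t'$ with $|t'-t|\leq\rho$.
\item[(R2)] The marks $p_i(t')$, $|t'-t|\leq\rho$, agree with a $(k-1)$-legal sequence of the sort of $H$. For each scale of level less than $k$, any interval of length $L$ that contains $t$ and more than $M$ marks $p_i$ contains a window formed by the marks $p_{i-1}$.
\item[(R3)] If $p_i(t)$ is strong of order $j$, then $H(t)$ has positive depth. Moreover, for each of its entries of level at most $j$, the $N-1$ derived sequences are $(i-1)$-ready at $t$, their terms $p_{i-1}(t)$ are not void, and one of these marks or $p_i(t)$ begins with $0$.
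\end{itemize}
If $H$ is $i$-ready at $t$ and $p_i(t)$ is not void, then $H$ \emph{commands} this mark at $t$.

Two properties follow by induction on $i$. Readiness is \emph{monotone}: it persists, with the same programs, if blanks are filled in or records are replaced by deeper ones having them as truncations. It is also \emph{local}: at $t$, it depends only on the terms of $H$ within distance $R\rho$ of $t$ that are not separated from $t$ by a blank.

\begin{lem}\label{lem:key}
There is an $R$ with the following property. For $N-1$ distinct sorts $s$, let $\theta_s$ be a regular record of sort $s$ and depth $R$, and let $w_s$ be a word of $X_{k-1}^s$ of length $m$. Then there is a seed for which each sequence $t\mapsto\theta_s+t$ commands, at the times $1,\dots,m$, marks whose bits spell $w_s$.
\end{lem}

\begin{proof}
Suppose that there is a counterexample for every $R$. Along an ultrafilter, the sorts and the words are constant, and we form the frame $\Omega$. Call the vertices of the limit records $\theta_s$ the roots. Let $V$ be the set of vertices reached from the roots in at most $b$ steps, a step leading from $\nu$ to a vertex of an edge in $a_{k-1}(\nu)$. The sets $a_{k-1}(\nu)$, $\nu\in V$, contain at most $n_k$ edges in all. These edges, their vertices and the roots form a finite frame $\Gamma$, which is independent by Lemma~\ref{lem:independent}.

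Give $\Gamma$ a $(k-1)$-supervision that is empty at the roots. Mark all sites on each root by the letters of a $(k-1)$-legal sequence showing $w_s$ at the sites $\theta_s+1,\dots,\theta_s+m$. This marking is valid, so $(E_{k-1})$ provides a solution that agrees with it.

Now discard that supervision. Apply Lemma~\ref{lem:schedule} to the solution, using the sets $a_j(\nu)$ of $\Omega$ for $\nu\in V$ and empty sets at the other vertices, with $B$ consisting of the $(N-1)m$ sites just mentioned. By (iv), all strong marks lie over $V$. Give each $\theta\in\Omega$ the program $p_i=\mu_i(\theta)$, continued constantly after $i=h$. With these programs, every sequence $t\mapsto\theta+t$ is $i$-ready everywhere for all $i\leq h$. This follows by induction on $i$: agreement with the solution and (iii) give (R2), and (ii) gives (R3). By (i), the required marks are commanded on $B$.

Readiness of order $h$ on $B$ involves the programs of only finitely many elements of $\Omega$. Choose $r\geq1$ such that their truncations to depth $r$ are distinct. For almost every $R$, the corresponding shifted subrecords of the $R$-th counterexample have depth at least $r$ and lists of the same shape as in the limit, and their truncations to depth $r$ coincide exactly when the limits do. For such an $R\geq h$, take a seed that assigns the number $r$ to all names and the above programs to these truncations. It has the required property, a contradiction.
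\end{proof}

Fix such an $R$. The remaining data depend on a large integer $\ell$ and a constant $c$. For $0\leq d\leq R$ and $\lambda\geq1$, we define by recursion a finite family $\cS(d,\lambda)$ of scales with a \emph{leading} member. Put $\lambda_0=\lambda+2R$. If $d=0$, put $L^*=\lambda_0$. If $d>0$, let $\lambda_{i+1}$ be the number $L$ of the leading scale of $\cS(d-1,\lambda_i)$ for $0\leq i<NK$, include these $NK$ families in $\cS(d,\lambda)$, and put $L^*=\lambda_{NK}$. In both cases the leading scale is $(d,\lambda,L,M)$, where
\[M=c\lambda,\qquad L=(M+2)(L^*+2\rho+1).\]
Put $\ell_0=\ell$, and let $\ell_{i+1}$ be the number $L$ of the leading scale of $\cS(R,\ell_i)$. The scales of level $k$ are the members of $\cS(R,\ell_i)$ for $0\leq i\leq N-2$. Their number is bounded independently of $c$ and $\ell$, so we can fix $c$ such that \eqref{eq:small} holds for all $\ell$. The largest $L$ of level $k$, which we call $\Lambda$, is bounded by a polynomial in $\ell$.

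Let $\Sigma_k$ consist of a blank and all regular records of depth at most $R$ with positions in $[0,\Lambda)$ and colours at most $9\Lambda(NK)^{2R}$. A record of depth at most $R$ has at most $(NK)^R$ nodes, so $|\Sigma_k|$ is also bounded by a polynomial in $\ell$. A window of the scale $(d,\lambda,L,M)$ is a word $\theta_0\dots\theta_{\lambda-1}$ of records of depth at least $d$ such that $\theta_t|d=(\theta_0|d)+t$ for all $t$.

\begin{lem}\label{lem:seed}
If $\ell$ is large enough, there is a single seed $F$ with the following property. For all $\theta_s\in\Sigma_k$ and $w_s$ as in Lemma~\ref{lem:key}, there is a $t_0$ with $R\rho\leq t_0<\ell-m-R\rho$ such that each sequence $t\mapsto\theta_s+t$ commands, at the times $t_0+1,\dots,t_0+m$, marks whose bits spell $w_s$.
\end{lem}

\begin{proof}
Choose the values of $F$ independently and uniformly at random. The number $q$ of possible values does not depend on $\ell$. Fix the records and the words, and let $F_0$ be a seed given by Lemma~\ref{lem:key}. By locality, only the values of $F_0$ on a set $Y$ of at most $y$ records matter, where $y$ does not depend on $\ell$. A time $t_0$ is suitable if $F(\theta+t_0)=F_0(\theta)$ for all $\theta\in Y$. For large $\ell$, there are at least $\ell/(2y^2)$ times $t_0$ in the permitted range for which the sets $Y+t_0$ are pairwise disjoint. The probability that none of them is suitable is at most $(1-q^{-y})^{\ell/(2y^2)}$. There are only polynomially many choices of records and words, so the union bound applies.
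\end{proof}

Fix such $\ell$ and $F$, and put $\rho_k=\Lambda+2R\rho+1$. A pair $(x,H)$ is \emph{$k$-legal} of sort $s$ if $x\in\cL_{k-1}^s$, the terms of $H\in\Sigma_k^{\Z}$ are blanks or records of sort $s$, every interval of length $L$ contains a window of $H$ for each scale of level $k$, and every mark commanded by $H$ at a time $t$ is an initial segment of $x(t)$. These conditions are closed and shift-invariant. Level $k$ is now defined.

\begin{prop}\label{prop:words}
For $N-1$ distinct sorts $s$, let $x_s\in X_k^s$, and let $w_s$ be a word of $X_{k-1}^s$ of length $m$. Then there is a time at which every $x_s$ shows $w_s$.
\end{prop}

\begin{proof}
Lift the points to legal sequences. The first has a window of depth $R$ and length $\ell_{N-2}$. Within it, the second has one of length $\ell_{N-3}$, and so on. We obtain an interval of length $\ell$ on which all the last components have the form $\theta_s+t$. Apply Lemma~\ref{lem:seed} and locality.
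\end{proof}

\begin{prop}\label{prop:extension}
The statement $(E_k)$ holds.
\end{prop}

\begin{proof}
Let $\mu$ be a valid $k$-marking of a $k$-supervised frame. We first build a chart. A site is copied if its mark has order $k$ and ends with a record, which it then carries. A site is free if its distance from every marked site on its vertex exceeds $\rho$. Condition (C1) follows from (M1). Free and copied sites are never adjacent in time.

Divide the sites on each vertex into \emph{cells}, which are intervals of length $\Lambda$. The position of a free site is its place in its cell, and its colour will be a colour of the cell. The sites reached from a cell in at most $R$ moves lie in at most $(NK)^R$ intervals of length at most $2\Lambda$. They meet at most $D=3(NK)^R$ cells, and the copied ones carry at most $2\Lambda(NK)^{2R}$ colours. Each cell must avoid these colours and the colours of the other cells it reaches. Every finite subgraph of a directed graph with out-degrees at most $D$ has a vertex of total degree at most $2D$, and each cell has more than $2D$ colours left. Greedy colouring and compactness therefore give a colouring that satisfies (C2).

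Let $g(z)$ be the deepest record of depth at most $R$ at a free or copied site $z$, and a blank at the other sites. Put $H(z)=g(z)$ unless $z$ is free. For a free $z$, let $H(z)$ be the deepest truncation $\theta$ of $g(z)$ such that, whenever $|\delta|\leq R$, the site $z+\delta$ is free and has the record $\theta+\delta$. If there is none, $H(z)$ is blank. Such a $\theta$ is regular: the subrecords reached through free flags are charted by the present chart, and the others come from the regular records in $\mu$. So $H$ takes its values in $\Sigma_k$.

We show by induction on $d$ that $H$ has the required windows of each scale $(d,\lambda,L,M)$ of level $k$, on all vertices. Consider an interval of length $L$ on a vertex $\nu$. If it has more than $M$ marked sites, (M3) gives a window of copied sites. Otherwise, the marked sites and at most one cell boundary cut it into at most $M+2$ pieces. One piece has length at least $L^*+2\rho$, so it contains an interval $J$ of $L^*$ free sites in a single cell. For $d=0$ this suffices. For $d>0$, the neighbours of the sites of $J$ along the edges of $a_k(\nu)$ form fewer than $NK$ translates of $J$. Use the inductive hypothesis for the lengths $\lambda_{NK-1},\dots,\lambda_0$ in turn, assigning a different length to each translate and choosing each window within the previous one. We get $J'\subseteq J$ of length $\lambda+2R$ such that each corresponding translate of $J'$ lies in a window of depth $d-1$. A window has no blanks, so its sites are all free or all copied. Hence the records of depth $d$ exist on $J'$, and each is the shift of the preceding one. The middle $\lambda$ sites of $J'$ form the required window of $H$.

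Define a $(k-1)$-marking $\mu'$ as follows. Keep the \emph{old} marks of $\mu$, cut to order at most $k-1$. At each free site, put as a \emph{new} mark the longest mark commanded there by $g$, if there is one. We claim that
\begin{equation}\label{eq:obey}
\text{every mark commanded by $g$ at $z$ is an initial segment of $\mu'(z)$.}
\end{equation}
This is clear if $z$ is free. If $z$ is copied, then so are all sites not separated from it by a blank of $g$. By (M2), the marks within distance $R\rho$ of $z$ agree with a $k$-legal sequence. By locality and monotonicity, the last component of that sequence issues the same command. Its legality gives \eqref{eq:obey}.

The marking $\mu'$ is valid for the supervision $a_0,\dots,a_{k-1}$. The old marks still satisfy (M1). Suppose that a new strong mark $p_i$ is placed at $z$, where $g$ is $i$-ready. Along the interval of free sites containing $z$, the terms of each derived sequence are blanks or truncations of the values of $g$ at the corresponding neighbours. So (M1) at $z$ follows from (R3), locality, monotonicity and \eqref{eq:obey}.

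For (M2) and (M3), note that an interval of length at most $\rho$ cannot contain both an old and a new mark. If it has no new marks, the conditions are inherited from $\mu$. Otherwise, let $i\geq1$ be the largest order of readiness of $g$ attained in it. By (R1), $g$ is $(i-1)$-ready throughout the interval, all of whose sites are therefore free. Its marks lie between $p_{i-1}$ and $p_i$, so (R2) gives both conditions.

By $(E_{k-1})$, there is a $(k-1)$-solution that agrees with $\mu'$. Append $H$ as the last component. Every command of $H$ is a command of $g$ by monotonicity, so it is obeyed by \eqref{eq:obey}. The resulting sequences are $k$-legal, and they agree with $\mu$.
\end{proof}

\section{Applications}

We can now pass to the limit. The freedom in choosing $m$ at each level gives weak mixing. It also gives disjointness from prescribed systems, by the separated covering argument of \cite{gtwz21}.

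\begin{thm}\label{thm:main}
Let $N\geq2$, and let $\mathcal Y$ be a countable collection of minimal metric systems. There are infinite, weakly mixing, minimal subshifts $X^1,\dots,X^N\subseteq\{0,1\}^{\Z}$ such that the product of any $N-1$ of them is minimal and disjoint from every member of $\mathcal Y$, while $X^1\times\dots\times X^N$ is not minimal.
\end{thm}

\begin{proof}
Suppose that level $k-1$ has been constructed. Apply Lemma~\ref{lem:schedule} to a frame with one vertex and no edges. It shows that any word of $X_{k-1}^s$ is prescribed by a finite valid marking. A union of translates of such markings is valid if they are more than $\rho_{k-1}$ apart. By $(E_{k-1})$, there is thus a $g$ such that any finite list of words of $X_{k-1}^s$ of length $k$ can be placed, in one point of $X_{k-1}^s$, at any times that are at least $g$ apart. We take one $g$ for all sorts.

Let $(Y,S)\in\mathcal Y$, and let $U\subseteq Y$ be open and non-empty. The space $Y$ is a finite union of $S^g$-minimal sets. Each of them is covered by finitely many sets $S^{-t}U$, where the times $t$ lie in one residue class modulo $g$ and can be taken arbitrarily large. So there is a finite set $D$ of times, at least $g$ apart, with $\bigcup_{t\in D}S^{-t}U=Y$.

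Enumerate the pairs $(Y,U)$, with $U$ ranging over countable bases. Choose $m=m_k\geq k$ so large that the following hold.
\begin{itemize}
\item[(1)] For any four words $w_1,\dots,w_4$ of $X_{k-1}^s$ of length $k$, some word of $X_{k-1}^s$ of length $m_k$ contains $w_1,w_2$ starting $g$ apart, and some such word contains $w_3,w_4$ starting $g$ apart.
\item[(2)] For each of the first $k$ pairs $(Y,U)$ and any word $w$ of $X_{k-1}^s$ of length $k$, some word of $X_{k-1}^s$ of length $m_k$ contains $w$ at all times of a set $D$ as above, where $D$ depends only on the pair and on $k$.
\end{itemize}
Construct level $k$ with this $m_k$, and put $X^s=\bigcap_kX_k^s$.

Apply $(E_k)$ to the empty marking of a frame with one edge and zero offsets. By compactness, there is a point of $X^1\times\dots\times X^N$ whose coordinates are never all equal to $1$ at the same time. In particular, the subshifts are non-empty.

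Let $P$ be the product of $N-1$ of them. By Proposition~\ref{prop:words}, every point of $P$ shows every tuple of words of length $m_k$ of the corresponding subshifts $X_{k-1}^s$. Hence $P$ is minimal, and all these words are words of the $X^s$. By (1), each $X^s\times X^s$ is transitive, so $X^s$ is weakly mixing. By (2), every orbit in $P\times Y$ meets every basic open set, so $P$ is disjoint from $Y$. Finally, each $X^s$ contains both symbols, because $X_0^s$ is the full shift. So it is infinite, and the point found above does not have a dense orbit in $X^1\times\dots\times X^N$.
\end{proof}

For $N=3$ we obtain pairwise disjoint systems that satisfy (b) and (c) of Theorem~\ref{thm:pi} but are not multiply disjoint. The bound in Corollary~\ref{cor:two} is therefore optimal. We also see that a weakly mixing minimal system can be disjoint from each of two disjoint weakly mixing minimal systems without being disjoint from their product. More generally, every pattern of multiple disjointness occurs:

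\begin{thm}\label{thm:complex}
Let $I$ be a countable set, and let $\Delta$ be a family of finite subsets of $I$ that contains all singletons and is closed under taking subsets. There are infinite, weakly mixing, minimal metric systems $X_i$, $i\in I$, such that a finite subcollection $\{X_i\}_{i\in J}$ is multiply disjoint if and only if $J\in\Delta$. If $I$ is finite, they can be taken to be subshifts.
\end{thm}

\begin{proof}
Enumerate the minimal finite subsets of $I$ that are not in $\Delta$. Add to the list a set $\{i,i'\}$ for each $i\in I$, where $i'$ is a new index, and call the resulting sets $\sigma_1,\sigma_2,\dots$. For each $n$ in turn, take subshifts $X_{n,i}$, $i\in\sigma_n$, from Theorem~\ref{thm:main} with $N=|\sigma_n|$. As $\mathcal Y$, use all products obtained by choosing a proper subcollection from each of the earlier collections. By induction, all such products are minimal.

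Let $X_i$ be the product of the $X_{n,i}$ over all $n$ with $i\in\sigma_n$. If $J\in\Delta$, then $J$ contains no $\sigma_n$, so $\prod_{i\in J}X_i$ is minimal. Otherwise $J$ contains some $\sigma_n$, and this product has a non-minimal factor. Each $X_i$ is minimal, and it is weakly mixing by \eqref{eq:prod}.
\end{proof}

The examples pull back to every phase group with a continuous homomorphism onto $\Z$, such as $\Z^d$ or a non-trivial free group. We make no claim for the phase group $\R$. The construction gives no control over invariant measures either, so it does not settle the measure-theoretic problem of \cite{djr87}.

\end{document}
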